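\documentclass[reqno,12pt]{amsart}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\M}{\mathcal M}
\newcommand{\bu}{\mathbf u}
\newcommand{\bj}{\mathbf j}
\newcommand{\bT}{\mathbf T}

\begin{document}

\title[Curious Jack series and Selberg integrals]
{Some curious Jack series expansions\\ and Selberg integral evaluations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the curious beta integral of Gasper and Schlosser to an
$n$-dimensional integral of Selberg type. The evaluation holds in the
whole domain of convergence of Selberg's integral, and for all complex
values of the two extra parameters for which the algebraic factors they
introduce do not vanish. It comes from a multivariable analogue of
Jacobi's generating function, which seems to be new. In one dimension we
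also evaluate the integral in the remaining nonsingular cases, where its
value is different.
\end{abstract}

\maketitle

\section{Introduction}

Selberg's integral \cite{Se} is the fundamental $n$-dimensional
extension of Euler's beta integral (see \cite{FW} for a survey). Put
\begin{equation*}
d\sigma(t)=\prod_{i=1}^nt_i^{\alpha-1}(1-t_i)^{\beta-1}
\prod_{i<j}|t_i-t_j|^{2\gamma}\,dt_1\cdots dt_n .
\end{equation*}
Then
\begin{equation}\label{selberg}
S_n:=\int_{[0,1]^n}d\sigma(t)=\prod_{j=0}^{n-1}
\frac{\Gamma(\alpha+j\gamma)\Gamma(\beta+j\gamma)\Gamma(1+(j+1)\gamma)}
{\Gamma(\alpha+\beta+(n+j-1)\gamma)\Gamma(1+\gamma)},
\end{equation}
provided
\begin{equation}\label{range}
\Re\alpha>0,\quad\Re\beta>0,\quad
\Re\gamma>-\min\Big\{\frac1n,\frac{\Re\alpha}{n-1},\frac{\Re\beta}{n-1}\Big\}.
\end{equation}

Gasper and Schlosser \cite[Th.~5.1]{GS} extended Euler's integral in
another direction, by two parameters $a,c$ on which the value does not
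depend. With
\begin{equation*}
D(s,t)=\frac{c-(a+s)(a+t)}{c-a^2},
\end{equation*}
their result reads
\begin{multline}\label{gs}
\frac{\Gamma(\alpha)\Gamma(\beta)}{\Gamma(\alpha+\beta)}
=D(1,1)\int_0^1\frac{D(0,t)^\beta D(1,t)^{\beta-1}}{D(t,t)^{2\beta}}\\\times
{}_2F_1\!\left[\begin{matrix}\alpha-\beta-1,-\beta\\ \alpha\end{matrix};
1-\frac{D(t,t)}{D(0,t)}\right]t^{\alpha-1}(1-t)^{\beta-1}\,dt.
\end{multline}
They obtained it as a limit of $q$-series found by inverse relations.
Schlosser \cite{Sc} derived further one-dimensional extensions by the same
method, and Ekhad \cite{Ek} gave algorithmic proofs of two special cases.
We know of no version of \eqref{gs} in several variables.

Our main result (Theorem~\ref{thmain}) contains both \eqref{selberg} and
\eqref{gs}. It states that
\begin{multline}\label{main}
S_n=D(1,1)^{n+n(n-1)\gamma}\int_{[0,1]^n}\Phi(t)\prod_{i<j}D(t_i,t_j)^{2\gamma}\\
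\times\prod_{i=1}^nD(0,t_i)^{\alpha-1}D(1,t_i)^{\beta-1}D(t_i,t_i)\,d\sigma(t),
\end{multline}
where $\Phi$ is the explicit series \eqref{Phi} of Jack polynomials, with
Jacobi polynomials of type $BC_n$ as coefficients. The only assumptions
are \eqref{range} and that $D$ has no zero on $[0,1]^2$. For $n=1$ the
identity is \eqref{gs}, for $\gamma=0$ it is a product of $n$ copies of
\eqref{gs}, and for $c\to\infty$ it is \eqref{selberg}. The condition on
$D$ cannot be dropped. For nonreal $a$ there is an open set of $c$ for
which the integrand of \eqref{gs} has no singularity inside the path but
the evaluation fails. Theorem~\ref{thinside} gives the correct value there.

We do not use $q$-series. We first extend Jacobi's generating function
to $n$ variables (Theorem~\ref{thgf}). Next we show that a certain
fractional derivative preserves analyticity on simply connected domains.
Finally, we apply it to the generating function and integrate termwise.

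\section{Preliminaries}

\subsection{Jack polynomials}

Partitions $\lambda,\mu$ have at most $n$ parts. We put $g=(n-1)\gamma$,
$\bu=u_1\cdots u_n$, and
\begin{equation*}
[A]_\lambda=\prod_i\big(A-(i-1)\gamma\big)_{\lambda_i},\qquad
h_\lambda=\prod_{(i,j)\in\lambda}\big(\lambda_i-j+1+\gamma(\lambda_j'-i)\big).
\end{equation*}
Let $P_\lambda(u)$ be the monic {\em Jack polynomial} with parameter
$1/\gamma$, see \cite[\S~VI.10]{Ma}. It is stable under setting $u_n=0$.
It satisfies $\bu P_\lambda=P_{\lambda+(1^n)}$ and
$\bu^MP_\lambda(1/u)=P_{\bar\lambda}(u)$, where
$\bar\lambda=(M-\lambda_n,\dots,M-\lambda_1)$. For a positive integer
$\gamma$, the $P_\lambda$ are orthogonal for the pairing which takes
$f_1,f_2$ to the constant term of
$f_1(u)f_2(1/u)\prod_{i\ne j}(1-u_i/u_j)^\gamma$.

\begin{Lemma}[Kadell \cite{Ka}]\label{kadell}
Under the conditions \eqref{range},
\begin{equation*}
\int_{[0,1]^n}P_\lambda(t)\,d\sigma(t)=
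S_n\,\frac{[\alpha+g]_\lambda}{[\alpha+\beta+2g]_\lambda}\,P_\lambda(1,\dots,1).
\end{equation*}
\end{Lemma}

A polynomial in $\lambda$ is {\em shifted symmetric} if it is symmetric
in the $\lambda_i-i\gamma$. The {\em shifted Jack polynomials} $P^*_\mu$
form a basis of these polynomials. They have degree $|\mu|$, are stable
under setting $\lambda_n=0$, and satisfy
\begin{equation}\label{exp}
e^{u_1+\dots+u_n}P_\mu(u)=\sum_\lambda\frac{P^*_\mu(\lambda)}{h_\lambda}P_\lambda(u),
\end{equation}
see \cite[\S\S~2 and 5]{OO1}. Define a linear map by
$\Theta_AP^*_\mu=[A]_\mu P_\mu$. It is injective for generic $A$.

\begin{Lemma}\label{theta}
Let $\phi$ be shifted symmetric and $z_i=u_i/(1-u_i)$. Then
\begin{equation}\label{theta1}
\sum_\lambda\frac{[A]_\lambda}{h_\lambda}\phi(\lambda)P_\lambda(u)
=\prod_i(1-u_i)^{-A}\,(\Theta_A\phi)(z).
\end{equation}
Moreover, with $\check\phi(\lambda)=\phi(-A-\lambda_n,\dots,-A-\lambda_1)$,
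\begin{equation}\label{theta2}
(\Theta_A\phi)(-1-z_1,\dots,-1-z_n)=(\Theta_A\check\phi)(z).
\end{equation}
\end{Lemma}

\begin{proof}
The first formula is known, but we recall the argument. The operator
$\frac12\sum u_i^2\partial_i^2+\gamma\sum_{i\ne j}u_i^2(u_i-u_j)^{-1}\partial_i$
has eigenvalue $\sum_i\big(\binom{\lambda_i}2+\gamma(n-i)\lambda_i\big)$ on
$P_\lambda$. Its commutator with $\sum u_i$ is $\sum(u_i^2\partial_i+gu_i)$.
Hence the map $P_\lambda\mapsto[A]_\lambda P_\lambda$ conjugates $\sum u_i$
into $L=\sum(u_i^2\partial_i+Au_i)$. Since
$e^Lf(u)=\prod(1-u_i)^{-A}f(z)$, this map turns \eqref{exp} into
\eqref{theta1}.

Both sides of \eqref{theta2} are polynomials in $A$, so we may take
$A=-M$ with $M$ a positive integer. Then the sum in \eqref{theta1} is
over $\lambda_1\le M$. Replace $u$ by $1/u$, which takes $z_i$ to $-1-z_i$,
and multiply by $\bu^M$. The case $\phi=1$ shows that
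$[A]_\lambda/h_\lambda$ is multiplied by $(-1)^{nM}$ under
$\lambda\mapsto\bar\lambda$. The general case then gives \eqref{theta2}.
\end{proof}

\subsection{Jacobi polynomials}

For parameters $p,q$ put
\begin{equation*}
A=p+1+g,\qquad A'=q+1+g,\qquad
l_i=\lambda_i+(n-i)\gamma+\tfrac12(p+q+1).
\end{equation*}
The {\em Jacobi polynomials} $R_\lambda(x_1,\dots,x_n)$ of type $BC_n$
are the symmetric polynomials, triangular in the monomial basis and with
$R_\lambda(0)=1$, that are orthogonal on $[0,1]^n$ for the weight
$\prod x_i^p(1-x_i)^q\prod_{i<j}|x_i-x_j|^{2\gamma}$.

\begin{Lemma}[Okounkov and Olshanski {\cite[Props.~2.1, 2.3, Rem.~2.5]{OO2}}]
\label{binom}
We have
\begin{equation*}
R_\lambda(x_1,\dots,x_n)=\sum_{\mu\subseteq\lambda}
\frac{(-1)^{|\mu|}I_\mu(\lambda)}{[A]_\mu\,h_\mu}\,
\frac{P_\mu(x_1,\dots,x_n)}{P_\mu(1,\dots,1)}.
\end{equation*}
Here $I_\mu$ is the symmetric polynomial in $l_1^2,\dots,l_n^2$ with
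leading term $P_\mu(l_1^2,\dots,l_n^2)$ which vanishes at the partitions
$\lambda\not\supseteq\mu$. It depends on $p,q$ only through $p+q$, and
$I_\mu(\mu)\neq0$ for generic $p+q$.
\end{Lemma}

We only need equal arguments, and we write
\begin{equation}\label{r}
r_\lambda(x)=R_\lambda(x,\dots,x)=\sum_{\mu\subseteq\lambda}
\frac{I_\mu(\lambda)}{[A]_\mu\,h_\mu}(-x)^{|\mu|}.
\end{equation}
An explicit tableau formula for $I_\mu$ is given in \cite[Prop.~2.2]{OO2}.
The leading coefficient of $[A]_\lambda R_\lambda$ is symmetric in $p,q$,
and the reflection $x_i\mapsto1-x_i$ interchanges $p$ and $q$ in the
weight. Therefore
\begin{equation}\label{r1}
r_\lambda(1)=(-1)^{|\lambda|}[A']_\lambda/[A]_\lambda .
\end{equation}

\subsection{Dunkl operators}

Let $s_{ik}$ interchange $u_i$ and $u_k$. The {\em Dunkl operators} \cite{Du}
\begin{equation*}
T_i=\partial_i+\gamma\sum_{k\ne i}\frac{1-s_{ik}}{u_i-u_k}
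\end{equation*}
commute with each other. Their product $\bT=T_1\cdots T_n$ satisfies the
standard relations
\begin{equation}\label{dunkl}
\bT\,u_iT_i=(u_iT_i+1)\,\bT,\qquad
\bT\,\bu=\prod_i\Big(T_iu_i-\gamma\sum_{k<i}s_{ik}\Big).
\end{equation}
The factors on the right are Cherednik operators. Their joint
eigenfunctions are the nonsymmetric Jack polynomials $E_\eta$, which form
a basis of all polynomials. If $\lambda$ is the decreasing rearrangement
of $\eta$, then
\begin{equation}\label{eig}
\bT\,\bu\,E_\eta=\prod_i\big(\lambda_i+1+(n-i)\gamma\big)E_\eta,\qquad
\bu E_\eta=E_{\eta+(1^n)},
\end{equation}
and $P_\lambda$ is a linear combination of these $E_\eta$; see
\cite[\S\S~2--4]{KS}.

The polynomials $P_\lambda$, $P^*_\mu$, $I_\mu$, $E_\eta$ are rational in
$\gamma$. By the tableau formulas in \cite{KS,OO1,OO2}, they have no poles
for $\Re\gamma>-1/n$. From now on we assume this inequality, and that no
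$[A]_\lambda$ vanishes.

\section{A curious Jack series expansion}

Put
\begin{align*}
W(u)&=\sqrt{(1-u)^2+4xu},\qquad W(0)=1,\\
K(u,v)&=\tfrac12\big((1-u)(1-v)+2x(u+v)+W(u)W(v)\big),
\end{align*}
and, with $W_i=W(u_i)$,
\begin{equation*}
F(u)=\prod_{i=1}^n\frac1{W_i}
\Big(\frac{1-u_i+W_i}2\Big)^{-p}\Big(\frac{1+u_i+W_i}2\Big)^{-q}
\prod_{i<j}K(u_i,u_j)^{-\gamma}.
\end{equation*}

\begin{Theorem}\label{thgf}
As power series in $u_1,\dots,u_n$,
\begin{equation}\label{gf}
F(u)=\sum_\lambda\frac{[A]_\lambda}{h_\lambda}\,r_\lambda(x)\,P_\lambda(u).
\end{equation}
\end{Theorem}

For $n=1$ this is Jacobi's generating function for the polynomials
$P_k^{(p,q)}(1-2x)$, cf.\ \cite[\S~6.4]{AAR}. For $x=0$ it is the binomial
theorem for Jack polynomials. The theorem was suggested by the cases
$\gamma=\frac12,1,2$, where Harish-Chandra's integral expresses spherical
functions of type $BC$ through those of type $A$, cf.\ \cite{RKV}.

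Define $f(\lambda)=f_{p,q}(\lambda)$ by
$F=\sum_\lambda[A]_\lambda h_\lambda^{-1}f(\lambda)P_\lambda(u)$.
We must show that $f(\lambda)=r_\lambda(x)$. Both sides are rational in
$\gamma$, so for the rest of this section $\gamma\ge2$ is an integer.
The main point is that $f$ is even in each $l_i$. We deduce this from two
symmetries, by letting $n$ vary.

Let $Z_m(s)=\gamma^mB_{m+1}(s/\gamma+\frac12)/(m+1)$, where $B_{m+1}$ is
the Bernoulli polynomial. Then $Z_m$ has degree $m+1$ and parity
$(-1)^{m+1}$, and $Z_m(s+\frac\gamma2)-Z_m(s-\frac\gamma2)=s^m$. Put
\begin{gather*}
Y_m(q)=Z_m\Big(\frac{q+p+1-\gamma}2\Big)-Z_m\Big(\frac{q-p-1+\gamma}2\Big),\\
\pi_m=\sum_{i=1}^nl_i^m+Y_m(q),\qquad \theta=\frac{n\gamma+q}2.
\end{gather*}
Note that $Y_m(-q)=(-1)^mY_m(q)$.

\begin{Lemma}\label{stable}
The coefficient of $x^k$ in $f(\lambda)$ is a polynomial in $\lambda$ of
degree at most $2k$. Moreover,
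\begin{equation}\label{Psi}
(1-x)^{\theta^2/\gamma}f(\lambda)=\sum_{k\ge0}x^k\,\Psi_k(\pi_1,\dots,\pi_{2k}),
\end{equation}
where the $\Psi_k$ are polynomials with coefficients in $\mathbb Q(A)$,
independent of $n$ and $\theta$.
\end{Lemma}

\begin{proof}
With $z_i=u_i/(1-u_i)$ and $w_i=\sqrt{1+4xz_i(1+z_i)}$ we have
$F=\prod(1-u_i)^{-A}H_{p,q}(z)$, where
\begin{multline*}
H_{p,q}(z)=\prod_i\frac1{w_i}\Big(\frac{1+w_i}2\Big)^{-p}
\Big(\frac{1+2z_i+w_i}{2(1+z_i)}\Big)^{-q}\\\times
\prod_{i<j}\Big(\frac{1+2x(z_i+z_j+2z_iz_j)+w_iw_j}2\Big)^{-\gamma}.
\end{multline*}
The coefficient of $x^k$ here is a symmetric polynomial
$\sum_{|\mu|\le2k}c_{k\mu}P_\mu(z)$. By \eqref{theta1},
\begin{equation*}
f(\lambda)=\sum_kx^k\sum_{|\mu|\le2k}c_{k\mu}\,P^*_\mu(\lambda)/[A]_\mu ,
\end{equation*}
which proves the first assertion.

We have $(1+w_i)(1+2z_i+w_i)=2(1+z_i)(1+2xz_i+w_i)$. So setting $z_n=0$
in $H_{p,q}$ replaces $(n,p,q)$ by $(n-1,p+\gamma,q+\gamma)$. This change
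fixes $A$ and $\theta$. Hence the $c_{k\mu}$ are polynomials in $A,\theta$
which do not depend on $n$. Next, telescoping gives
\begin{equation*}
\pi_m=\sum_i\big((\lambda_i+\rho_i)^m-\rho_i^m\big)
+Z_m(\theta+\tfrac A2)-Z_m(\theta-\tfrac A2),
\end{equation*}
where $\rho_i=\frac A2+\theta-(i-\frac12)\gamma$. Thus the $\pi_m$ arise
from the shifted power sums
$\sum_i((\lambda_i-i\gamma)^m-(-i\gamma)^m)$ by a unitriangular
substitution, polynomial in $A,\theta$ and independent of $n$. The stable
polynomials $P^*_\mu$ are polynomials in these power sums. We obtain
\eqref{Psi} with $\Psi_k=\Psi_k(\pi;\theta)$ also depending polynomially on
$\theta$. Its denominators are products of the $[A]_\mu$ with $|\mu|\le2k$.

It remains to remove $\theta$. The substitution $z_i\mapsto-1-z_i$ fixes
$w_i$ and the factors indexed by $i<j$. Since
$(1+2z_i)^2-w_i^2=4(1-x)z_i(1+z_i)$, we get
\begin{equation*}
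H_{p,q}(-1-z)=(1-x)^{-nq}H_{p,-q}(z).
\end{equation*}
By \eqref{theta2}, $\check f_{p,q}=(1-x)^{-nq}f_{p,-q}$. The vector $l$
belonging to $q$ and $(-A-\lambda_n,\dots,-A-\lambda_1)$ is, up to order,
the negative of the vector belonging to $-q$ and $\lambda$. Also, with
$\theta'=(n\gamma-q)/2$, we have $\theta^2-\theta'^2=n\gamma q$. For $n\ge2k$
the first $2k$ power sums of $l$ are algebraically independent. Hence
\begin{equation*}
\Psi_k(-\pi_1,\pi_2,-\pi_3,\dots;\theta)=\Psi_k(\pi_1,\pi_2,\pi_3,\dots;\theta')
\end{equation*}
whenever $\theta+\theta'=n\gamma$ with $n\ge2k$. As both sides are
polynomials, this holds for all $\theta,\theta'$. The right-hand side does
not contain $\theta$, so $\Psi_k$ is independent of $\theta$.
\end{proof}

\begin{Lemma}\label{shift}
If $q$ is a nonnegative integer, then
\begin{equation*}
f_{0,-q}\big(\lambda+(q^n)\big)=(1-x)^{nq}f_{0,q}(\lambda).
\end{equation*}
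\end{Lemma}

\begin{proof}
Here $A=1+g$, so $[A]_\lambda/h_\lambda$ is unchanged by
$\lambda\mapsto\lambda+(1^n)$. The norm of $P_\lambda$ is unchanged as
well. By orthogonality, for either sign,
\begin{equation*}
f_{0,\pm q}(\lambda)=c_\lambda\operatorname*{Res}_{u=0}\,
F(u)P_\lambda(1/u)\,\bu^{-1-g}\prod_{i<j}(u_i-u_j)^{2\gamma}\,du,
\end{equation*}
where $c_\lambda$ is independent of $x,q$ and $c_{\lambda+(1^n)}=c_\lambda$.
We may assume $x\neq0,1$. Substitute
\begin{equation*}
u=\tau+\tau^*+1-2x,\qquad \tau^*=-x(1-x)/\tau,
\end{equation*}
in each variable. The zeros of $u$ are $\tau=x$ and $\tau=x-1$. Near
$\tau=x$ we have $W=\tau-\tau^*$, and so
\begin{equation*}
\frac{du}W=\frac{d\tau}\tau,\qquad\frac{1+u+W}2=\tau+1-x,\qquad
\frac{(u_i-u_j)^2}{K(u_i,u_j)}=\frac{(\tau_i-\tau_j)^2}{\tau_i\tau_j}.
\end{equation*}
(For the last formula use $K(u_i,u_j)=(\tau_i-\tau_j^*)(\tau_j-\tau_i^*)$.)
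Put
\begin{equation*}
\Lambda=c_\lambda P_\lambda(1/u)\,\bu^{-1-g}
\prod_{i<j}\Big(\frac{(\tau_i-\tau_j)^2}{\tau_i\tau_j}\Big)^\gamma
\prod_i\frac{d\tau_i}{\tau_i}.
\end{equation*}
Since $(\tau+1-x)(\tau^*+1-x)=(1-x)u$, we find
\begin{align*}
f_{0,q}(\lambda)&=\operatorname*{Res}_{\tau_i=x}\prod_i(\tau_i+1-x)^{-q}\,\Lambda,\\
f_{0,-q}(\lambda+(q^n))&=(1-x)^{nq}
\operatorname*{Res}_{\tau_i=x}\prod_i(\tau_i^*+1-x)^{-q}\,\Lambda .
\end{align*}
The first form is rational. In each $\tau_i$ it is regular at $0$ and
$\infty$, because there $u_i^{-1-g}$ vanishes to order $1+g$, while the
product over pairs has a pole of order $g$. Its only poles in $\tau_i$
are therefore $x$ and $x-1$. So its residue at $(x,\dots,x)$ is $(-1)^n$
times its residue at $(x-1,\dots,x-1)$. The involution $\tau\mapsto\tau^*$,
applied to all variables, interchanges these two points and multiplies
$\Lambda$ by $(-1)^n$. Hence the two displayed residues are equal.
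\end{proof}

\begin{proof}[Proof of Theorem~\ref{thgf}]
Fix $k$, and take $n\ge2k$ and $p=0$. Then $A=1+(n-1)\gamma$ is not a
pole of $\Psi_k$. The two sides of Lemma~\ref{shift} have the same
vector $l$. By \eqref{Psi},
\begin{equation*}
\Psi_k\Big(\Big(\sum_il_i^m+Y_m(-q)\Big)_m\Big)
=\Psi_k\Big(\Big(\sum_il_i^m+Y_m(q)\Big)_m\Big).
\end{equation*}
So $\Psi_k$ is invariant under translation by
$2(Y_1(q),0,Y_3(q),0,\dots)$ for $q=0,1,2,\dots$. The translations
preserving a polynomial form a linear space. As $\gamma\ne1$, the
polynomial $Y_m$ has degree exactly $m$, so these vectors span all the odd
coordinate directions. Thus $\Psi_k$ does not involve $\pi_1,\pi_3,\dots$.
This holds for infinitely many $A$, hence for all $A$.

Now let $n$ be arbitrary and $p,q$ generic. Let $d_k(\lambda)$ be the
coefficient of $x^k$ in $f(\lambda)-r_\lambda(x)$. By the above,
Lemma~\ref{stable} and \eqref{r}, it is a symmetric polynomial of degree at
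most $k$ in $l_1^2,\dots,l_n^2$.

Since $F$ is a power series in the $u_i$ and $xu_i$, the polynomial
$f(\lambda)$ has degree at most $|\lambda|$ in $x$, as does $r_\lambda$.
At $x=1$ we have $F=\prod(1+u_i)^{-A'}$, so there the two agree, by
\eqref{theta1} and \eqref{r1}. Consequently
$\sum_{j\le|\lambda|}d_j(\lambda)=0$, and $d_j(\lambda)=0$ for $j>|\lambda|$.

Suppose that $d_j=0$ for all $j<k$. Then $d_k(\lambda)=0$ for all
$|\lambda|\le k$. But $d_k$ is a combination of the $I_\mu$ with
$|\mu|\le k$, and the matrix $(I_\mu(\lambda))$ is triangular with nonzero
diagonal. Hence $d_k=0$, and the theorem follows by induction.
\end{proof}

\section{Fractional derivatives}

Put $B=A+q$, and define an operator on polynomials by
\begin{equation*}
\M E_\eta=\frac{[B]_\lambda}{[A]_\lambda}E_\eta ,
\end{equation*}
where $\lambda$ is the decreasing rearrangement of $\eta$. It acts on
$P_\lambda$ by the same factor. It preserves degrees, so it extends to
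formal power series. Multipliers of this type occur in the theory of the
Dunkl--Laplace transform, cf.\ \cite{BR}. For positive integers $p,q$,
formula \eqref{eig} gives
\begin{equation}\label{frac}
\bT^q\,\bu^{p+q}=[A]_{(q^n)}\,\bu^p\M .
\end{equation}
In each degree $\M$ is rational in $p,q,\gamma$. In particular,
\eqref{frac} implies that $\M$ always commutes with permutations.

By \eqref{theta1} with $\phi=P^*_\mu$, and homogeneity, every symmetric
power series $f$ satisfies
\begin{equation}\label{mob}
\M\Big[\prod_i(1+\kappa u_i)^{-A}f\Big(\frac u{1+\kappa u}\Big)\Big]
=\prod_i(1+\kappa u_i)^{-B}\,(\M f)\Big(\frac u{1+\kappa u}\Big).
\end{equation}

The next lemma is what allows us to reach all admissible $a$ and $c$. Its
proof adapts a familiar fact: fractional differentiation preserves
differential systems of Okubo type (the middle convolution, cf.\ \cite{DR}).

\begin{Lemma}\label{cont}
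Let $\Omega\subset\mathbb C$ be a bounded simply connected domain
containing $0$. If $f$ is holomorphic in $\Omega^n$, then $\M f$ converges
near $0$ and extends holomorphically to $\Omega^n$.
\end{Lemma}

\begin{proof}
Let $v_0=0$ and $v_1,\dots,v_n\ne0$. For $\bj\in\{0,\dots,n\}^n$ put
\begin{equation*}
G_\bj=\M\prod_i\frac{u_i}{v_{j_i}-u_i}.
\end{equation*}
Write $\bj[i\mapsto m]$ for $\bj$ with $j_i$ replaced by $m$, and
$\bj[ik]$ for $\bj$ with $j_i$ and $j_k$ interchanged. Then
$s_{ik}G_\bj=G_{\bj[ik]}$. We claim that
\begin{multline}\label{okubo}
(v_{j_i}-u_i)\Big(T_i+\frac p{u_i}\Big)G_\bj
=(1+q)G_\bj-(p+q+1)G_{\bj[i\mapsto0]}\\
+\gamma\sum_{k\ne i}\big(G_{\bj[ik]}-G_{\bj[i\mapsto j_k]}\big).
\end{multline}
By rationality we may assume that $p,q$ are positive integers and
$\gamma>0$. For $X_\bj=\bu^{p+q+1}\prod_i(v_{j_i}-u_i)^{-1}$, partial
fractions give
\begin{equation*}
(v_{j_i}-u_i)T_iX_\bj=X_\bj-(p+q+1)X_{\bj[i\mapsto0]}
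+\gamma\sum_{k\ne i}\big(X_{\bj[ik]}-X_{\bj[i\mapsto j_k]}\big).
\end{equation*}
Apply $\bT^q$, and use $\bT^qu_iT_i=(u_iT_i+q)\bT^q$ and \eqref{frac}.
This proves \eqref{okubo}.

Let $u=\chi(\xi)$ map the unit disc conformally onto $\Omega$, with
$\chi(0)=0$, and put $\psi(u)=\xi\chi'(\xi)$. Then
\begin{equation*}
\sum_i\psi(u_i)T_i=\sum_i\xi_i\frac\partial{\partial\xi_i}
+\gamma\sum_{i<k}\frac{\psi(u_i)-\psi(u_k)}{u_i-u_k}(1-s_{ik}).
\end{equation*}
Fix $0<\varrho<\varrho'<1$, and let $v_1,\dots,v_n$ lie on the curve
$\mathcal C=\chi(\{|\xi|=\varrho'\})$. Multiply \eqref{okubo} by
$\psi(u_i)/(v_{j_i}-u_i)$ and sum over $i$. The vector $G=(G_\bj)$ then
satisfies
\begin{equation*}
\sum_i\xi_i\frac{\partial G}{\partial\xi_i}=N(\xi)\,G .
\end{equation*}
Since $\psi(0)=0$, the matrix $N$ is holomorphic on the polydisc
$|\xi_i|\le\varrho$. It is bounded there by a constant $L$ independent of
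the $v_j$.

Let $G^{(m)}$ be the part of $G$ of degree $m$ in $\xi$, and use the
supremum norm on this polydisc. The homogeneous parts of $N$ are also
bounded by $L$, so $m\|G^{(m)}\|\le L\sum_{k\le m}\|G^{(k)}\|$. The
finitely many $G^{(m)}$ with $m\le L$ are bounded uniformly in the $v_j$.
It follows that $\|G^{(m)}\|=O(m^L)$, uniformly in the $v_j$. Thus $G$
converges locally uniformly for $|\xi_i|<\varrho$, uniformly in the $v_j$.

Finally, $\prod_iv_i/(v_i-u_i)=\prod_i\big(1+u_i/(v_i-u_i)\big)$, so its
image under $\M$ is a signed sum of the $G_\bj$. Cauchy's formula gives,
coefficient by coefficient,
\begin{equation*}
\M f=\int_{\mathcal C^n}f(v)\,\M\Big[\prod_i\frac{v_i}{v_i-u_i}\Big]
\prod_i\frac{dv_i}{2\pi\mathrm i\,v_i}.
\end{equation*}
Hence $\M f$ is holomorphic for $|\xi_i|<\varrho$. Now let $\varrho\to1$.
\end{proof}

\section{Curious Selberg-type integrals}

We now specialize
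\begin{equation*}
p=\alpha-1,\quad q=\beta+g,\qquad\text{so that}\qquad
A=\alpha+g,\quad B=\alpha+\beta+2g.
\end{equation*}
Under \eqref{range} no $[A]_\lambda$ vanishes. For $a\ne0$ and $t$ near
$0$, define
\begin{equation}\label{Phi}
\Phi(t)=\prod_{i=1}^n\Big(1+\frac{t_i}a\Big)^{-B}
\sum_\lambda\frac{[B]_\lambda}{h_\lambda}\,
r_\lambda\Big(\frac{a^2}{a^2-c}\Big)P_\lambda\big(u(t_1),\dots,u(t_n)\big),
\end{equation}
where $u(t)=tD(0,t)/(a+t)$. We shall see that the Taylor coefficients of
$\Phi$ are polynomials in
\begin{equation*}
\delta=\frac a{c-a^2}\qquad\text{and}\qquad\varepsilon=\frac1{c-a^2}.
\end{equation*}
This defines $\Phi$ for $a=0$ too. Note that
$D(s,t)=1-\delta(s+t)-\varepsilon st$. Let
\begin{equation*}
\mathcal K_a=\{(a+s)(a+t):s,t\in[0,1]\}.
\end{equation*}
For $c\notin\mathcal K_a$, all powers of $D$ are defined by the continuous
logarithm on $[0,1]^2$ with $\log D(0,0)=0$.

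\begin{Theorem}\label{thmain}
Let $n\ge1$, let $\alpha,\beta,\gamma$ satisfy \eqref{range}, and let $a,c$
be complex with $c\notin\mathcal K_a$. Then $\Phi$ extends holomorphically
to a neighbourhood of $[0,1]^n$, and
\begin{multline}\label{main2}
\prod_{j=0}^{n-1}
\frac{\Gamma(\alpha+j\gamma)\Gamma(\beta+j\gamma)\Gamma(1+(j+1)\gamma)}
{\Gamma(\alpha+\beta+(n+j-1)\gamma)\Gamma(1+\gamma)}\\
=D(1,1)^{n(1+g)}\int_{[0,1]^n}\Phi(t)\prod_{i<j}D(t_i,t_j)^{2\gamma}\\
\times\prod_{i=1}^nD(0,t_i)^{\alpha-1}D(1,t_i)^{\beta-1}D(t_i,t_i)\,d\sigma(t).
\end{multline}
\end{Theorem}

Before the proof we look at some specializations. In the limits
$c\to\infty$ and $a\to\infty$ we have $\delta=\varepsilon=0$. Then $D=\Phi=1$,
and we recover \eqref{selberg}. For $\gamma=0$ the function $\Phi$ is a
product of one-variable kernels. For $c=0$, by \eqref{r1}, the sum in
\eqref{Phi} is the Gau{\ss} function of matrix argument
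\begin{equation*}
\sum_\lambda\frac{[B]_\lambda[\beta+1+2g]_\lambda}{[A]_\lambda\,h_\lambda}
P_\lambda(-t/a).
\end{equation*}

For $n=1$ we have $r_k(x)={}_2F_1[-k,k+B;\alpha;x]$. Interchanging
summations turns the sum in \eqref{Phi} into
\begin{equation*}
(1-u)^{-B}\,{}_2F_1\!\left[\begin{matrix}B/2,(B+1)/2\\ \alpha\end{matrix};
\frac{-4xu}{(1-u)^2}\right],\qquad x=\frac{a^2}{a^2-c}.
\end{equation*}
The argument equals $4\zeta/(1+\zeta)^2$ with $\zeta=1-D(t,t)/D(0,t)$. A
quadratic transformation \cite[\S~3.1]{AAR} and then Euler's
transformation give
\begin{equation*}
\Phi(t)=\frac{D(0,t)^{\beta+1-\alpha}}{D(t,t)^{2\beta+1}}\,
{}_2F_1\!\left[\begin{matrix}\alpha-\beta-1,-\beta\\ \alpha\end{matrix};\zeta\right].
\end{equation*}
So in this case \eqref{main2} is exactly \eqref{gs}.

\begin{proof}[Proof of Theorem~\ref{thmain}]
For $\kappa\in\mathbb C$ put
\begin{equation*}
Q_\kappa(t)=1+\varepsilon t^2+\kappa tD(0,t),\qquad
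v_\kappa(t)=\frac{tD(0,t)}{Q_\kappa(t)}.
\end{equation*}
Then
\begin{equation}\label{bez}
v_\kappa(s)-v_\kappa(t)=\frac{(s-t)D(s,t)}{Q_\kappa(s)Q_\kappa(t)}.
\end{equation}
Define
\begin{equation*}
\mathcal F(t)=\prod_iD(t_i,t_i)^{-1}D(0,t_i)^{-p-q}\prod_{i<j}D(t_i,t_j)^{-2\gamma}.
\end{equation*}
We claim that, for every $\kappa$,
\begin{equation}\label{PhiM}
\Phi(t)=\prod_iQ_\kappa(t_i)^{-B}\cdot
\M\Big[\prod_iQ_\kappa(t_i)^A\,\mathcal F(t)\Big],
\end{equation}
where $\M$ acts on power series in the variables $v_\kappa(t_i)$.

We have $Q_\kappa=Q_0(1+\kappa v_0)$ and $v_\kappa=v_0/(1+\kappa v_0)$. So
by \eqref{mob} the right-hand side of \eqref{PhiM} does not depend on
$\kappa$. Take $\kappa=1/a$. Then $Q:=Q_\kappa=1+t/a$ and $v_\kappa=au(t)$.
With $x=a^2/(a^2-c)$ and $u=u(t)$, direct calculation gives
\begin{gather*}
W=\frac{D(t,t)}{Q(t)},\qquad\frac{1-u+W}2=\frac{D(0,t)}{Q(t)},\qquad
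\frac{1+u+W}2=D(0,t),\\
K\big(u(s),u(t)\big)=\frac{D(s,t)^2}{Q(s)Q(t)}.
\end{gather*}
Hence $\prod Q(t_i)^A\mathcal F(t)=F(u(t_1),\dots,u(t_n))$, and
\eqref{PhiM} follows from Theorem~\ref{thgf}. The choice $\kappa=0$ shows
that the Taylor coefficients of $\Phi$ are polynomials in
$\delta,\varepsilon$.

Since $tD(0,t)\neq0$ on $(0,1]$, the values of $\kappa$ for which
$Q_\kappa$ vanishes somewhere on $[0,1]$ form a curve. Choose $\kappa$ off
this curve. Choose a bounded convex open set $V\supset[0,1]$ such that
$Q_\kappa\ne0$ on $\overline V$ and $D\ne0$ on $V^2$. By \eqref{bez},
$v_\kappa$ maps $V$ conformally onto a bounded simply connected domain.
Lemma~\ref{cont} and \eqref{PhiM} show that $\Phi$ is holomorphic in $V^n$.

We now prove that, for $\tau\in V$,
\begin{multline}\label{tau}
S_nD(\tau,\tau)^{-n(1+g)}=\int_{[0,1]^n}\Phi(\tau t)
\prod_{i<j}D(\tau t_i,\tau t_j)^{2\gamma}\\\times
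\prod_iD(0,\tau t_i)^{\alpha-1}D(\tau,\tau t_i)^{\beta-1}
D(\tau t_i,\tau t_i)\,d\sigma(t).
\end{multline}
The case $\tau=1$ is \eqref{main2}. Both sides are holomorphic in $V$, and
their Taylor coefficients at $\tau=0$ are polynomials in
$\delta,\varepsilon$. It therefore suffices to treat $a>0$, real $c\neq a^2$,
and small $\tau>0$. Then $u(t)$ increases on $[0,\tau]$ from $0$ to
$U=u(\tau)$. Termwise integration with Lemma~\ref{kadell} gives
\begin{multline*}
\int_{[0,U]^n}(\M F)(u)\prod_iu_i^{\alpha-1}(U-u_i)^{\beta-1}
\prod_{i<j}|u_i-u_j|^{2\gamma}\,du\\
=S_n\,U^{n(p+q)}F(U,\dots,U)
=S_n\Big(\frac\tau a\Big)^{n(p+q)}Q(\tau)^{n(1-\beta)}D(\tau,\tau)^{-n(1+g)}.
\end{multline*}
On the left substitute $u_i=u(\tau t_i)$, and apply \eqref{bez} to $u_i$,
$U-u_i$, $u_i-u_j$ and $du_i$. Each $Q(\tau t_i)$ appears with the exponent
$-B$, and these factors turn $\M F$ into $\Phi(\tau t)$. The factor
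$(\tau/a)^{n(p+q)}Q(\tau)^{n(1-\beta)}$ cancels, and \eqref{tau} remains.
\end{proof}

For $n\ge2$, the condition $c\notin\mathcal K_a$ says precisely that none
of the factors $D$ in \eqref{main2} vanishes on the cube. For $n=1$ and
real $a$ the same is true. For $n=1$ and nonreal $a$, however,
$\mathcal K_a$ is a curvilinear triangle, and a factor of \eqref{gs} vanishes
on the path only when $c$ lies on its boundary. Indeed,
$(a+s_1)(a+s_2)$ then determines $s_1+s_2$ and $s_1s_2$, and the three
sides are given by $s_1=0$, $s_2=1$ and $s_1=s_2$.

In the interior of the triangle we define the integrand of \eqref{gs} by
continuation along the path, starting from principal values at $t=0$.
Outside the triangle this agrees with our earlier convention. By complex
conjugation it is enough to consider $\Im a>0$.

\begin{Theorem}\label{thinside}
Let $\Re\alpha,\Re\beta>0$, $\Im a>0$, and $c=(a+s_1)(a+s_2)$ with
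$0<s_1<s_2<1$. Put $y=c/(a+1)-a$ and $\omega=e^{-2\pi\mathrm i\beta}$. Then
the right-hand side of \eqref{gs} equals
\begin{equation*}
\frac{\Gamma(\alpha)\Gamma(\beta)}{\Gamma(\alpha+\beta)}
\left(\omega-(1-\omega)
\frac{(a+1)^{2\beta}\,y^{\alpha+\beta-1}}{(a+s_1)^\beta(a+s_2)^\beta}\right),
\end{equation*}
where all powers are principal.
\end{Theorem}

Thus \eqref{gs} remains true inside the triangle when $\beta$ is an integer.
For all other $\beta$ it fails there, except at isolated points.

\begin{proof}[Proof of Theorem~\ref{thinside}]
Let $J$ be the right-hand side of \eqref{gs} divided by its left-hand side.
Since
\begin{equation*}
y=s_1+s_2-1+\frac{(1-s_1)(1-s_2)}{a+1},
\end{equation*}
the triangle lies in $\Im y\le0$, its interior lies in $\Im y<0$, and the
side $s_2=1$ is the segment $0\le y\le1$. Both $J$ and the asserted value
are holomorphic in the interior. So we may assume that $y$ is close to a
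point $y_0\in(0,1)$.

We have $D(1,t)=D(1,0)(1-t/y)$. The other factors of the integrand are
holomorphic in $(y,t)$ near $\{y_0\}\times(0,1)$. Deform the path into the
segments $[0,y]$ and $[y,1]$. On the second segment the argument of $1-t/y$
is near $\pi$ if $\Im y>0$, and near $-\pi$ if $\Im y<0$. Hence
\begin{equation*}
J=J_1+e^{\pm\pi\mathrm i(\beta-1)}J_2\qquad\text{for }\pm\Im y>0,
\end{equation*}
where $J_1$, the contribution of $[0,y]$, and $J_2$ are holomorphic near
$y_0$. For $\Im y>0$ we have $J=1$ by Theorem~\ref{thmain}. It follows that
$J=\omega+(1-\omega)J_1$ for $\Im y<0$.

It suffices to compute $J_1$ for real $y$. Then $D$ has no zero on
$[0,y]^2$, so \eqref{tau} holds with $n=1$ and $\tau=y$. With
$\nu=(a+1)/(a+y)$ we have
\begin{equation*}
(1-t)D(1,t)=\nu\,(y-t)D(y,t),\qquad D(1,1)=-\nu D(y,y).
\end{equation*}
Comparison with \eqref{tau} gives $J_1=-\nu^\beta y^{\alpha+\beta-1}$. The
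power $\nu^\beta$ is principal, because at $t=0$ its branch is fixed by the
change of $\log D(0,\cdot)$ along the segment from $y$ to $1$. On the side
$s_2=1$ it equals $(a+1)^{2\beta}(a+s_1)^{-\beta}(a+s_2)^{-\beta}$, and the
theorem follows by continuation.
\end{proof}

\begin{Remark}
For real $e<1$, the substitution $t'=(1-e)t/(1-et)$ preserves $[0,1]$. In
the new variables, $D(s,t)/((1-es)(1-et))$ is again of the form
$1-\delta'(s'+t')-\varepsilon's't'$. The proof of Theorem~\ref{thmain}
applies to every such polynomial without zeros on the square. This
introduces a further parameter $e$ into \eqref{main2}, for every $n$.

For $n=1$ it multiplies the integrand of \eqref{gs} by
$((1-et)/(1-e))^{\beta+1-\alpha}$ and changes the argument of the ${}_2F_1$
to $1-D(t,t)/((1-et)D(0,t))$. When $\beta+1-\alpha$ is a nonnegative
integer, Pfaff's transformation turns this into the second integral of
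Gasper and Schlosser \cite[Th.~5.2]{GS}. For one-dimensional extensions of
this kind see Schlosser \cite{Sc}; we claim no novelty for that case.
\end{Remark}

We have not found a $q$-analogue of \eqref{main2} for $n\ge2$.

\end{document}
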